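# A sharp threshold for subgroup recovery by concave pairwise fusion

Claude

*Autonomous unpublished manuscript*

## Abstract

Concave pairwise fusion is a standard method for finding latent subgroups in regression. Its theory shows that the oracle estimator is a local minimizer of the objective function, but many wrong partitions share this property. We determine, with sharp constants, when the oracle estimator is the *global* minimizer. The group sizes $n_1,\dots,n_K$ need only tend to infinity. The number of random covariates may be $o\{(\sum_k n_k^2)^{1/2}\}$, and this order is best possible. For groups of nearly equal size, the estimator recovers the subgroups down to the information-theoretic limit $\sigma\sqrt{8\log n}$ on the gap between intercepts. For unequal groups it does not: with two groups of sizes $n_1\le n_2$, the threshold under the best tuning is $(1+\sqrt{n_2/n_1})\,\sigma\sqrt{2\log n_1}$. We also remove the growth restrictions from the local result.

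*Short title:* Exact subgroup recovery

## 1 Introduction

A treatment aimed at a subgroup is useful only if the members of that subgroup can be identified. Ma and Huang (2017) studied this problem in the model
$$y_i=\mu_i+x_i^{T}\beta+\epsilon_i,\qquad i=1,\dots,n, \tag{1}$$
where $x_i\in\mathbb R^p$ and the intercepts are constant on the blocks of an unknown partition $\mathcal G=(\mathcal G_1,\dots,\mathcal G_K)$. They estimated $\mathcal G$ by placing a concave penalty, with tuning parameter $\lambda$, on every difference $\mu_i-\mu_j$.

Let $n_k=|\mathcal G_k|$ and $n_{\min}=\min_k n_k$, and let $b_n$ be the smallest gap between distinct intercepts. Their main theorem assumes
$$n_{\min}\gg\sqrt{(K+p)n\log n},\qquad b_n\gtrsim\lambda\gg \sqrt{(K+p)n\log n}\big/n_{\min}. \tag{2}$$
It concludes that the oracle estimator, which is the least squares fit with $\mathcal G$ known, is a local minimizer with probability tending to one. Oracle results in this line have since been obtained for median regression (Zhang, Wang and Zhu, 2019), treatment effects (Ma et al., 2020) and censored data (Xu, Li and Zheng, 2026).

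Stokell, Shah and Tibshirani (2021) observed that this theorem cannot extend to any minimizer selected from the data, because exact recovery needs $b_n\gtrsim\sigma\sqrt{\log n}$ at noise level $\sigma$. They also pointed out that all-pairs penalties favor unequal groups. They therefore penalized differences of order statistics instead. For one categorical predictor and groups of comparable size, they proved a global oracle property under a separation that is optimal up to constants. Behdin et al. (2026) obtained global guarantees, also up to constants, by penalizing the number of distinct coefficients. For clustering without covariates, Wu et al. (2016) bounded the error of an $L_0$-constrained pairwise method, and Chen and Yang (2021) and Ndaoud (2022) found the exact recovery threshold for Gaussian mixtures. None of these results says when the global minimizer of the Ma–Huang criterion is correct.

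We answer that question with matching sufficient and necessary conditions. One would hope that a well-tuned estimator succeeds whenever recovery is possible. This turns out to be true for balanced groups, including the constant, and false for unbalanced ones. For balanced groups and continuous covariates our theorem allows $K=o(n)$ and $p=o(n/\sqrt K)$, whereas (2) requires $K^2(K+p)\log n=o(n)$. The global result uses a random design, and we show that it fails under the fixed-design conditions of Ma and Huang. In their fixed-design setting we prove the local result with no restriction on $K$ or $p$.

Section 2 defines the estimator and the quantities that govern it. Section 3 describes an algorithm. Section 4 states the results, and Section 5 discusses what remains open. All proofs are in the Supplemental Materials that follow.

## 2 The concave pairwise fusion estimator

The estimator minimizes
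$$Q_n(\mu,\beta)=\frac12\|y-\mu-X\beta\|^2+\sum_{i<j}p_\gamma(|\mu_i-\mu_j|,\lambda), \tag{3}$$
where $X$ has rows $x_i^T$. We say that $(\mu,\beta)$ *recovers the subgroups* if the level sets of $\mu$ are exactly $\mathcal G_1,\dots,\mathcal G_K$.

We consider penalties that equal a constant $\kappa$ on $[h,\infty)$. The MCP (Zhang, 2010) has $h=\gamma\lambda$ and $\kappa=\gamma\lambda^2/2$. The SCAD penalty (Fan and Li, 2001) has $h=\gamma\lambda$ and $\kappa=(\gamma+1)\lambda^2/2$.

Let $(\mu^0,\beta^0)$ be the true parameter, with group intercepts $\alpha_1^0<\dots<\alpha_K^0$. Put $d_{kl}=|\alpha_k^0-\alpha_l^0|$ and $R_k=\sqrt{2\kappa n_k}$. Three simple changes to the true partition can lower (3).

* Merging groups $k$ and $l$ helps if $d_{kl}^2<R_k^2+R_l^2$.
* Isolating a subject of group $k$ helps if its error exceeds $R_k$ in absolute value.
* Moving a subject from group $k$ to group $l$ helps if its error, measured toward $\alpha_l^0$, exceeds $(d_{kl}^2+R_k^2-R_l^2)/(2d_{kl})$.

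Accordingly, define
$$\Delta_n=\min_{k<K}\frac{d_{k,k+1}^2}{R_k^2+R_{k+1}^2},\qquad t_k=\min\Big\{R_k,\ \min_{l\ne k}\frac{d_{kl}^2+R_k^2-R_l^2}{2d_{kl}}\Big\}, \tag{4}$$
$$\Gamma_n(s)=\sum_{k=1}^K n_k\exp\{-(t_k)_+^2/(2s^2)\}.$$
An empty minimum is $+\infty$. Our main theorem says that these three changes are asymptotically the only obstacles to recovery.

## 3 Computation

In the range of $\lambda$ relevant to recovery, $h$ is small compared with every $R_k$. The penalty then behaves like $\kappa$ times the number of separated pairs, which suggests the following algorithm.

Step 1. Compute the least squares slope $\tilde\beta$ under a common intercept, and sort the values $\tilde y_i=y_i-x_i^T\tilde\beta$.

Step 2. Among partitions of the sorted values into consecutive blocks $B$, minimize $\sum_B\{\mathrm{SS}(\tilde y,B)-\kappa|B|^2\}$. Here $\mathrm{SS}(v,B)=\min_\theta\sum_{i\in B}(v_i-\theta)^2$.

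Step 3. Refit model (1) by least squares on this partition.

The criterion in Step 2 is additive over blocks, as in Fisher (1958), so dynamic programming minimizes it in $O(n^2)$ operations. Corollary 2 gives conditions under which the output is the global minimizer of (3).

## 4 Theoretical properties

Let $Z$ be the $n\times K$ matrix of group indicators. The oracle estimator $(\hat\mu^{or},\hat\beta^{or})$, with $\hat\mu^{or}=Z\hat\alpha^{or}$, comes from regressing $y$ on $(Z,X)$. Put $M=(\sum_kn_k^2)^{1/2}$. The groups and intercepts are nonrandom. They, together with $K$, $p$, $\sigma$ and the penalty, may depend on $n$. We use the following conditions.

**(C1)** The $x_i$ are i.i.d., are independent of the errors, and have a nonsingular covariance matrix. Let $\tilde x$ be $x_1$ standardized to mean zero and identity covariance. For some constant $C_0$, $E\exp\{(\delta^T\tilde x)^2/C_0\}\le2$ for all unit vectors $\delta$. In addition, either

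* (a) $K\le C_0$, or
* (b) $\delta^T\tilde x$ has a density bounded by $C_0$ for all unit vectors $\delta$.

The case $p=0$ is allowed, with any $K$.

**(C2)** The penalty is nondecreasing and concave on $[0,\infty)$, vanishes at $0$, and equals $\kappa>0$ on $[h,\infty)$, where $h^2=o(\kappa n_{\min})$.

**(C3)** $\Pr(|a^T\epsilon|>\|a\|t)\le2\exp\{-t^2/(2\sigma^2)\}$ for all $a\in\mathbb R^n$ and $t>0$.

**(C4)** $n_{\min}\to\infty$ and $p=o(M)$.

Condition (C3) is the error condition of Ma and Huang, and (C4) is weaker than (2). Under (C4), the MCP and SCAD with fixed $\gamma$ satisfy (C2) for every $\lambda$. Case (a) of (C1) admits discrete covariates.

We begin with the local property for a fixed design.

**Theorem 1.** *Let $X$ be fixed, with $\lambda_{\min}\{(Z,X)^T(Z,X)\}\ge C_1n_{\min}$ for some $C_1>0$, and assume (C3). Suppose that the penalty vanishes at $0$, has right derivative $\lambda$ there, and is constant on $[h,\infty)$. If*
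$$\lambda>\frac{4\sigma\sqrt{\log n}}{n_{\min}},\qquad b_n>h+4\sigma\sqrt{\frac{\log n}{C_1n_{\min}}},$$
*then the oracle estimator is a strict local minimizer of $Q_n$ with probability at least $1-4/n$.*

**Remark 1.** For the MCP and SCAD, the gap required here is smaller than that in (2) by a factor of order $\sqrt{(K+p)n/n_{\min}}$. The proof also shows the weakness of a local statement. It applies to any partition whose fitted intercepts are more than $h$ apart and whose residuals on each block $B$ have range below $\lambda|B|$. For a homogeneous $N(0,1)$ sample and $\lambda=n^{-1/3}$, with high probability every split into halves whose means differ by more than $h$ is a strict local minimizer.

The next theorem is our main result.

**Theorem 2.** *Assume (C1)–(C4) and fix $\eta\in(0,1)$.*

*(i) If $\Delta_n\ge1+\eta$ and $\Gamma_n((1+\eta)\sigma)\le1$, then with probability tending to one the oracle estimator is the unique global minimizer of $Q_n$.*

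*(ii) Suppose that the errors are i.i.d. $N(0,\sigma^2)$. If $\Delta_n\le1-\eta$ or $\Gamma_n((1-\eta)\sigma)\ge1$, then with probability tending to one no global minimizer of $Q_n$ recovers the subgroups.*

Under (i), every limit law for the oracle estimator holds for the global minimizer itself. Optimizing over $\lambda$ gives explicit thresholds.

**Corollary 1.** *Assume (C1), (C4) and i.i.d. $N(0,\sigma^2)$ errors, and use the MCP or SCAD with fixed $\gamma$. Say that a sequence $\lambda$ succeeds or fails if the conclusion of Theorem 2(i) or 2(ii), respectively, holds. Fix $\eta\in(0,1)$.*

*(a) Let $K\ge2$ and $\max_kn_k/n_{\min}\to1$. If $b_n\ge(1+\eta)\sigma\sqrt{8\log n}$, then the $\lambda$ for which $\kappa=3\sigma^2K\log n/(2n)$ succeeds. If the intercepts are equally spaced and $b_n\le(1-\eta)\sigma\sqrt{8\log n}$, then every $\lambda$ fails.*

*(b) Let $K=2$, $n_1\le n_2$ and $b_n^*=(1+\sqrt{n_2/n_1})\,\sigma\sqrt{2\log n_1}$. If $b_n\ge(1+\eta)b_n^*$, then some $\lambda$ succeeds. If $b_n\le(1-\eta)b_n^*$, then every $\lambda$ fails.*

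**Remark 2.** The constant in (a) is the known limit for all estimators in Gaussian mixtures (Chen and Yang, 2021; Ndaoud, 2022). Below it, with equally spaced intercepts and uniformly random labels, even the Bayes rule that knows $\alpha^0$ and $\beta^0$ mislabels some subject. Part (b) gives the exact price of imbalance. If $n_1=\sqrt n$, pairwise fusion needs a gap of order $\sigma n^{1/4}\sqrt{\log n}$, although without covariates the groups are visibly separated at order $\sigma\sqrt{\log n}$.

The range of $p$ in (C4) has the right order.

**Proposition 1.** *Assume (C1)(b) and (C2). If $M\le p<n$ and $n$ is large, then almost surely no global minimizer recovers the subgroups, however large the gaps are.*

**Remark 3.** Theorem 2(i) is false under the fixed-design conditions of Ma and Huang. Take two equal groups and one covariate. Let the covariate be $-1$ in the first group and $1$ in the second, except that its sign is reversed for a tenth of each group. Their conditions hold. Given any $\mu$ with the true partition, moving a suitable multiple of this covariate from $\mu$ into $X\beta$ gives blocks of sizes $0.9n$, $0.05n$ and $0.05n$. The fit is unchanged and the penalty is smaller.

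**Remark 4.** The alternative (a) or (b) in (C1) cannot simply be dropped. Take $n_k=m\to\infty$, $K/m\to\infty$, $\alpha_k^0=kb$, normal errors and one Bernoulli$(1/2)$ covariate. The point $(\mu^0+bX,\beta^0-b)$ has $K+1$ blocks, whose sizes $N_j$ satisfy
$$\sum_j N_j^2-M^2=\sum_j(N_j-m)^2-m^2=\{1/2+o_P(1)\}Km.$$
Relative to the oracle estimator it saves a penalty of order $\kappa Km$ and loses only $O_P(K\sigma^2)$ in fit. The hypotheses of Theorem 2(i) force $\kappa m/\sigma^2\to\infty$, so this point has the smaller objective value.

## 5 Discussion

Theorem 2 locates the boundary between success and failure of concave pairwise fusion. The boundary depends on the penalty only through its height $\kappa$. Thus the MCP and SCAD are asymptotically equivalent for exact recovery, and no fixed choice of $\gamma$ removes the cost of imbalance.

Several questions remain. We have not treated groups of bounded size, or discrete covariates when $K\to\infty$ and $K=O(\sqrt n)$. The successful values of $\lambda$ depend on $\sigma$ and the group sizes, and we have not analyzed a data-driven choice. Finally, our computational guarantee concerns the algorithm of Section 3. We do not know when the ADMM iteration of Ma and Huang reaches the global minimizer.

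## Supplemental Materials

Let $P$ be the projection onto the columns of $(Z,X)$, and let $r=(I-P)\epsilon$ be the oracle residual. For a point $(\mu,\beta)$, put $u=\mu-\hat\mu^{or}$ and $z=X(\hat\beta^{or}-\beta)$. Then
$$\|y-\mu-X\beta\|^2=\|r\|^2+\|u-z\|^2-2r^Tu. \tag{A.1}$$

### A.1 Proof of Theorem 1

By (C3), with probability at least $1-4/n$,
$$\|r\|_\infty\le2\sigma\sqrt{\log n},\qquad \|\hat\alpha^{or}-\alpha^0\|_\infty\le2\sigma\sqrt{\log n/(C_1n_{\min})}.$$
The fitted gaps then exceed $h$, so the penalty between groups is locally constant. The residuals sum to zero in each group. Following Ma and Huang, we use this to write $r^Tu$ in terms of pairwise differences. For small $u$, the increase in $Q_n$ is
$$\frac12\|u-z\|^2+\sum_k\sum_{i<j\in\mathcal G_k}\Big\{p_\gamma(|u_i-u_j|,\lambda)-\frac{(r_i-r_j)(u_i-u_j)}{n_k}\Big\}.$$
Since $|r_i-r_j|/n_k<\lambda$, each term in braces is positive unless $u_i=u_j$. The total vanishes only if $u=z$ lies in the span of $Z$. As $(Z,X)$ has full rank, this forces $u=z=0$. ∎

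### A.2 Preliminaries

Divide $y,\mu,\beta,\sigma,h$ by $\sqrt\kappa$. Then $\kappa=1$, $R_k^2=2n_k$ and $h^2=o(n_{\min})$. Also standardize the covariates, which only reparametrizes $\beta$ and shifts all intercepts equally. With $w(t)=1-p_\gamma(|t|,\lambda)$,
$$2Q_n=\|y-\mu-X\beta\|^2+n^2-\sum_{i,j}w(\mu_i-\mu_j). \tag{A.2}$$
The letters $c,C$ denote positive constants depending only on $\eta$, $C_0$ and constants already fixed. We write $n(i)$ for the size of the group of subject $i$.

**Separation.** Call $a_1<\dots<a_K$ *$\eta$-separated* if $(a_{k+1}-a_k)^2\ge2(1+\eta)(n_k+n_{k+1})$ for all $k$. Write $\nu=Za$. For a set $B$ of subjects, let $F(B)=|B|^2-\sum_k|B\cap\mathcal G_k|^2$ be the number of its ordered pairs that come from different groups.

**Lemma 1.** *Let $a$ be $\eta$-separated, with $\eta\in(0,1)$.*

*(i) For $k<l$, $(a_l-a_k)^2\ge2(1+\eta)(n_k+n_l+3\sum_{k<j<l}n_j)$. Hence, if an interval of length $\ell$ contains at least two of the $a_k$, the corresponding groups have total size at most $\ell^2/2$.*

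*(ii) $\mathrm{SS}(\nu,B)\ge(1+\eta)F(B)$ for every $B$.*

*(iii) For a union of groups $B$, $m>0$ and $\theta\in\mathbb R$,*
$$\psi(B,m,\theta):=(m-|B|)^2+\sum_{i\in B}(\nu_i-\theta)^2-F(B)\ge0.$$
*If $\psi\le\zeta^2m^2$ with $\zeta$ small enough, then $B$ contains a group $k$ with $|B|-n_k\le C\zeta m$, $|n_k-m|\le C\zeta m$ and $|a_k-\theta|\le C\zeta\sqrt m$.*

*Proof.* For (i), square the sum of the consecutive gaps, and keep the squares and the products of adjacent gaps.

For (ii), let $s_k=|B\cap\mathcal G_k|$. By (i),
$$|B|\,\mathrm{SS}(\nu,B)=\sum_{k<l}s_ks_l(a_l-a_k)^2\ge2(1+\eta)\sum_{k<l}s_ks_l\Big(s_k+s_l+3\sum_{k<j<l}s_j\Big)=(1+\eta)|B|F(B).$$

By (ii), $\psi\ge(m-|B|)^2+(\eta/2)\sum_B(\nu_i-\theta)^2$. The largest group $k$ in $B$ satisfies $|B|(|B|-n_k)\le F(B)\le\sum_B(\nu_i-\theta)^2$, and (iii) follows. ∎

**Rounding.** We use a randomly shifted grid, the device behind random binning (Rahimi and Recht, 2007). Let $\omega$ be uniform on $[0,h)$, and let $\mu_i^\omega$ be the point of $\omega+h\mathbb Z$ nearest to $\mu_i$. Then
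$$E\mu^\omega=\mu,\qquad\|\mu^\omega-\mu\|_\infty\le h,\qquad\Pr(\mu_i^\omega=\mu_j^\omega)=(1-|\mu_i-\mu_j|/h)_+\ge w(\mu_i-\mu_j). \tag{A.3}$$
The last inequality follows from the concavity of the penalty.

**Random matrices.** Fix a set $A$ of rows, an orthogonal projection $\Pi$ of rank $d$, and $\tau\ge0$. With probability at least $1-4e^{-\tau}$, for all $\delta$,
$$\big|\|X_A\delta\|-|A|^{1/2}\|\delta\|\big|\le C\sqrt{p+\tau}\,\|\delta\|,\qquad\|\Pi X\delta\|\le C\sqrt{p+d+\tau}\,\|\delta\|. \tag{A.4}$$
The first bound is Theorem 4.6.1 of Vershynin (2018). For the second, $v^TX\delta$ is sub-Gaussian for unit vectors $v$ and $\delta$. Take a union bound over $1/4$-nets of the two unit spheres, which involves at most $9^{d+p}$ pairs.

Let $P_Z$ project onto the columns of $Z$, and fix any sequence $s_n=o(n)$. We have $K+p=o(n)$, and there are $e^{o(n)}$ sets of size at most $s_n$. So, with probability tending to one and uniformly in $\delta$,
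$$\|X\delta\|^2=\{1+o(1)\}n\|\delta\|^2,\qquad\|P_ZX\delta\|+\max_{|A|\le s_n}\|X_A\delta\|=o(1)\|X\delta\|. \tag{A.5}$$
In particular,
$$(Z,X)^T(Z,X)\succeq\tfrac12\,\mathrm{diag}(n_1,\dots,n_K,nI_p),\qquad\max_iP_{ii}=o(1). \tag{A.6}$$

### A.3 A deterministic inequality

For $u\in\mathbb R^n$, let $V_k(u)=\sum_{i,j\in\mathcal G_k}\min(|u_i-u_j|/h,1)$ and $V=\sum_kV_k$.

**Lemma 2.** *For each $\eta\in(0,1)$ there is $\zeta>0$ with the following property. Let $a$ be $\eta$-separated, compute $t_k$ from $a$ as in (4), and let $h^2\le\zeta^8n_{\min}$. Suppose that $r\in\mathbb R^n$ satisfies, for all $k$,*
$$\sum_{i\in\mathcal G_k}r_i=0,\qquad\max_{i\in\mathcal G_k}|r_i|\le(1-\eta)t_k,\qquad\|r_{\mathcal G_k}\|\le\zeta^4n_k.$$
*Then for every $\mu$, with $u=\mu-Za$ and $\eta_1=\eta^2/4$,*
$$2r^Tu+\sum_{i,j}w(\mu_i-\mu_j)-M^2\le(1-\eta_1)\|u\|^2-\eta_1V(u).$$

*Proof.* Let $S_k$ count the ordered pairs in $\mathcal G_k$ with $\mu_i\ne\mu_j$, and let $S=\sum_kS_k$. Let $F$ count the ordered pairs from different groups with $\mu_i=\mu_j$. We prove that, for every $\mu$,
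$$2r^Tu+F\le(1-\eta_1)\Big\{\sum_i(|u_i|-h)_+^2+S\Big\}. \tag{A.7}$$
The lemma follows by applying (A.7) to $\mu^\omega$ and averaging with (A.3). Indeed, $F-S=\sum_{i,j}1(\mu_i=\mu_j)-M^2$, and the mean of $S$ at $\mu^\omega$ is $V(u)$.

*Classification.* Call group $k$ *intact* if $u_i$ takes a common value $\theta_k$, with $|\theta_k|\le\zeta^3\sqrt{n_k}$, on all but at most $\zeta^3n_k$ of its members. Members with this value are *settled*, and the others are *strays*. The remaining groups are *broken*. Let $N$ be the set of subjects that are not settled, and let $U=\sum_Nu_i^2$.

An intact group with $s_k$ strays has $S_k\ge2(1-\zeta^3)n_ks_k$. A broken group has either $S_k\ge\zeta^3n_k^2$ or $\|u_{\mathcal G_k}\|^2\ge\zeta^6n_k^2/2$. Therefore
$$\sum_{i\in N}n(i)\le2\zeta^{-6}(U+S). \tag{A.8}$$
If $i\in\mathcal G_k$ is settled and $\mu_j=\mu_i$ for some $j\in\mathcal G_l$ with $l\ne k$, separation gives $|u_j|\ge\sqrt{n_k+n_l}$. Hence
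$$j\in N\quad\text{and}\quad|u_i|\le\zeta^3|u_j|. \tag{A.9}$$

*The linear term.* A broken group contributes at most $\zeta\|u_{\mathcal G_k}\|^2+\zeta^7n_k^2$ to $2r^Tu$. An intact group contributes $2\sum r_i(u_i-\theta_k)$, summed over its strays, and $|r_i\theta_k|\le2\zeta^3n_k$. By these bounds and (A.8),
$$2r^Tu\le\sum_{\text{strays}}2|r_iu_i|+O(\zeta)(U+S).$$

*Pairs without strays.* Let $B$ be a level set of $\mu$ with its strays removed. By Lemma 1(ii), $F(B)\le(1+\eta)^{-1}\sum_B(\nu_j-\theta)^2$ for any $\theta$. Take $\theta=a_k$ if $B$ contains settled members of group $k$. Otherwise let $\theta$ be the value of $\mu$ on $B$. By (A.9), these pairs contribute to $F$ at most
$$\frac{(1+\zeta^3)^2}{1+\eta}\sum_{k\text{ broken}}\|u_{\mathcal G_k}\|^2.$$

*Pairs with strays.* These contribute at most twice the number of pairs $(i,j)$ from different groups in which $i$ is a stray and $\mu_i=\mu_j$.

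First consider pairs with $|u_j|\ge\zeta|u_i|$. By (A.9), $j$ cannot be settled. Also $|\nu_i-\nu_j|\le2|u_j|/\zeta$. By Lemma 1(i), each $j$ lies in at most $\zeta^3(4|u_j|/\zeta)^2/2=8\zeta u_j^2$ such pairs. Their total is $O(\zeta)U$.

For a stray $i\in\mathcal G_k$, let $q_i$ count its remaining partners $j$. Each has $|\nu_j-\mu_i|<\zeta|u_i|$. We claim that
$$2|r_iu_i|+2q_i\le\{1-\eta^2/2+O(\zeta)\}(u_i^2+2n_k). \tag{A.10}$$
Suppose that the interval $\mu_i\pm\zeta|u_i|$ contains no $a_l$, or at least two. Then $q_i\le2\zeta^2u_i^2$ by Lemma 1(i), and (A.10) follows from $|r_i|\le(1-\eta)\sqrt{2n_k}$.

Otherwise it contains exactly one $a_l$, with $l\ne k$. Then $q_i\le n_l$ and $d:=|a_l-a_k|=\{1+O(\zeta)\}|u_i|$. The definition of $t_k$ and the bound $2n_l\le d^2/(1+\eta)$ give
$$2|r_i|d+2n_l\le(1-\eta)(d^2+2n_k)+2\eta n_l\le(1-\eta^2/2)(d^2+2n_k),$$
which proves (A.10).

*Conclusion.* Adding all contributions gives $2r^Tu+F\le\{1-\eta^2/2+O(\zeta)\}(U+S)$. Next, $u_i^2\le(1+\zeta)(|u_i|-h)_+^2+2h^2/\zeta$, and $2|N|h^2/\zeta\le4\zeta(U+S)$ by (A.8). This yields (A.7) for small $\zeta$. ∎

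### A.4 The cost of a wrong slope

Let $a$ be nonrandom and $\eta$-separated. For $\delta\in\mathbb R^p$, put $v=\nu+X\delta$ and
$$T(B)=\mathrm{SS}(v,B)-|B|^2+\sum_{i\in B}n(i).$$
Let $\Phi(\delta)$ be the minimum of $\sum_BT(B)$ over all partitions of the subjects.

**Lemma 3.** *Assume (C4).*

*(a) Under (C1)(a), for each $\zeta_0>0$ there is $c>0$ such that, with probability tending to one, $\Phi(\delta)\ge cn^2$ whenever $\|\delta\|^2\ge\zeta_0n$.*

*(b) Under (C1)(b), with probability tending to one, $\Phi(\delta)\ge cn\min(n_{\min},\|\delta\|^2)-Cn$ for all $\delta$.*

*Proof of (a).* Consider a partition whose blocks have sizes $m_j$ and $v$-means $\theta_j$. Let $f(t)=\max_j\{2m_j-(t-\theta_j)^2\}_+$. Then
$$\sum_BT(B)\ge M^2+\sum_jm_j^2-\sum_if(v_i).$$
The total variation of $f$ is at most $4n$. The expected maximal deviation over half-spaces of the empirical measure of $n_k$ points is at most $C\sqrt{(p+1)/n_k}$ (Vershynin, 2018, Theorem 8.3.23). Integration by parts therefore gives, uniformly in $\delta$ and the partition,
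$$\sum_BT(B)\ge Eg(x^T\delta)-o_P(n^2),\qquad g(t)=M^2+\sum_jm_j^2-\sum_kn_kf(a_k+t),$$
where the expectation is over a fresh covariate $x$.

Given $t$, assign group $k$ to an index $j$ attaining $f(a_k+t)$, and leave it unassigned if $f(a_k+t)=0$. Let $B_j(t)$ be the union of the groups assigned to $j$. Expanding gives
$$g(t)=\sum_j\psi(B_j(t),m_j,\theta_j-t)+\sum_{k\text{ unassigned}}n_k^2\ge0.$$

Suppose that $t-t'\ge\sqrt{\zeta_0n}$ and $g(t),g(t')\le\zeta^2n^2$, with $\zeta$ small. At $t$, a group with $n_k\ge n/(2K)$ is assigned to some $j$ with $m_j\ge n/(3K)$. Apply Lemma 1(iii) to $B_j(t)$, whose dominant group must be $k$, and then to $B_j(t')$. We obtain a group $k'$ with
$$n_{k'}\ge n_k-C\zeta n,\qquad|a_{k'}+t'-a_k-t|\le C\zeta\sqrt n.$$
In particular, $a_{k'}>a_k$. For small $\zeta$, we can start from the largest group and repeat this step $K$ times. That produces $K+1$ distinct groups, a contradiction.

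Thus $g(t)+g(t')\ge\zeta^2n^2$ whenever $|t-t'|\ge\sqrt{\zeta_0n}$. By the Paley–Zygmund inequality, two independent copies of $x^T\delta$ differ by at least $\|\delta\|$ with probability at least $c$. Hence $Eg(x^T\delta)\ge cn^2$.

*Proof of (b).* Write $\rho=\|\delta\|$ and $\bar p=p+\log n$. Since $M\ge\sqrt n$, we have $\bar p=o(M)$.

*Step 1: counting sets.* Put $H(B)=\mathrm{SS}(\nu,B)+\sum_k|B\cap\mathcal G_k||\mathcal G_k\setminus B|$. Suppose that $|B|=m$ and $H(B)\le t$, where $t\ge1$. Averaging over $k$ with weights $|B\cap\mathcal G_k|/m$ gives a group $k$ with
$$\sum_{i\in B}(\nu_i-a_k)^2+m|\mathcal G_k\setminus B|\le2t.$$
Given $k$ and $j=|\mathcal G_k\setminus B|$, the set $\mathcal G_k\setminus B$ can be chosen in at most $\binom{m+j}{j}\le e^{2\sqrt{mj}}\le e^{3\sqrt t}$ ways.

By Lemma 1(i), the $s$th nearest subject on either side of $\mathcal G_k$ has $(\nu_i-a_k)^2\ge s$. So the number of choices for $B\setminus\mathcal G_k$ is at most
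$$e^{2\sqrt t}\prod_{s\ge1}(1+e^{-s/\sqrt t})^2\le e^{4\sqrt t}.$$
There are thus at most $K(1+2t)e^{7\sqrt t}$ such sets $B$. It follows that $\sum_{|B|=m}e^{-8\sqrt{H(B)}}\le CK$.

For a family $\mathcal F$ of disjoint sets whose smallest size is $m$, define
$$\tau(\mathcal F)=\sum_{B\in\mathcal F}\{8\sqrt{H(B)}+4\log|B|\}+n/m^2+2\log n.$$
For large $n$, $\sum_{|B|\ge m}|B|^{-4}e^{-8\sqrt{H(B)}}\le n/m^2$. The inequality $1+t\le e^t$ then gives $\sum_{\mathcal F}e^{-\tau(\mathcal F)}\le1/n$.

So, with probability at least $1-4/n$, (A.4) holds for all families simultaneously. Here $\tau=\tau(\mathcal F)$, $A$ is the union of the family, and $\Pi$ projects onto the span of the indicators $1_B$ and the restriction of $\nu$ to $A$. Call this event $\mathcal E$.

*Step 2: large blocks.* Let $L\ge1$ be a constant, and let $\mathcal F$ consist of sets of size at least $\max(L\rho^2,n_{\min}/2)$. Expanding the squares gives
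$$\sum_{\mathcal F}\mathrm{SS}(v,B)\ge(1-\eta/4)\sum_{\mathcal F}\mathrm{SS}(\nu,B)+\|X_A\delta\|^2-(1+4/\eta)\|\Pi X\delta\|^2.$$
Also $T(B)=\mathrm{SS}(v,B)-F(B)+\sum_k|B\cap\mathcal G_k||\mathcal G_k\setminus B|$. On $\mathcal E$, Lemma 1(ii) therefore yields
$$\sum_{\mathcal F}T(B)\ge\frac\eta4\sum_{\mathcal F}H(B)+\rho^2\big[|A|/2-C\{p+|\mathcal F|+\tau(\mathcal F)\}\big].$$
We have $C\rho^2\sqrt{H(B)}\le(\eta/4)H(B)+C'\rho^2|B|/L$. Moreover, $1+\log|B|=o(|B|)$ and $\rho^2n/m^2\le n$. Fixing $L$ large, we obtain
$$\sum_{\mathcal F}T(B)\ge\rho^2|A|/4-C\rho^2\bar p-Cn. \tag{A.11}$$

*Step 3: an expectation bound.* In Steps 3–5, $m$ and $\bar\rho$ are powers of two with $n_{\min}/4\le m\le\min(n,4L\bar\rho^2)$. The vector $\delta$ lies in the shell $\bar\rho\le\rho<2\bar\rho$, and $\xi=\bar\rho/\sqrt m$. For $m\le s<2m$ and $\theta\in\mathbb R$, let
$$f_i(s,\theta)=\{2s-n(i)-(v_i-\theta)^2\}_+.$$
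We claim that
$$\sum_iEf_i(s,\theta)\le qs^2 \tag{A.12}$$
with $q=1-c_0$ for a constant $c_0\in(0,1)$. If $\xi\ge(1+M/m)^4$, it also holds with $q=C\xi^{-1/8}$.

For real $t$, let $B$ be the union of the groups that give a positive term in the following sum. Then
$$s^2-\sum_kn_k\{2s-n_k-(a_k+t-\theta)^2\}_+=\psi(B,s,\theta-t)\ge0.$$
By Lemma 1(iii), this exceeds $\zeta^2s^2$ unless $\theta-t$ is within $C\zeta\sqrt s$ of some $a_k$ with $n_k\ge s/2$. Such $a_k$ are at least $\sqrt s$ apart. For $t=x^T\delta$, Chebyshev's inequality and the density bound show that the exception has probability at most
$$\tfrac14+(4\rho/\sqrt s+2)\,C\zeta\sqrt s/\rho\le\tfrac12$$
when $\zeta$ is small. This proves the first claim, with $c_0=\zeta^2/2$.

For the second, $f_i\le4m\,1(|v_i-\theta|\le2\sqrt m)$. Consider the groups with $n_k\le m\xi^{-1/4}$ whose $a_k$ lie in a given interval of length $4\sqrt m$. Separation gives $\sum\sqrt{n_k}\le5\sqrt m$, so their total size is at most $5m\xi^{-1/8}$. The groups with $n_k>m\xi^{-1/4}$ contain at most $M^2\xi^{1/4}/m\le m\xi^{3/4}$ subjects. Each of these has $|v_i-\theta|\le2\sqrt m$ with probability at most $C/\xi$. The second claim follows.

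*Step 4: deficient sets for a fixed slope.* For $\zeta\le1$, call $B$ *$\zeta$-deficient* if $m\le|B|<2m$ and $T(B)\le\zeta|B|^2$. Such a set satisfies
$$\mathrm{SS}(v,B)+\sum_{i\in B}n(i)\le8m^2. \tag{A.13}$$
Let $\xi_m=L_1(1+M/m)^4$ for a large constant $L_1$. Put $\Lambda=\log\xi$ if $\xi\ge\xi_m$, and $\Lambda=1$ otherwise. We claim that, for fixed $\delta$ and any integer $J\ge n/m^3$,
$$\Pr\{\text{there are $J$ disjoint $(c_0/2)$-deficient sets}\}\le e^{-c\Lambda mJ}. \tag{A.14}$$

Given such sets $B_j$, of sizes $s_j$, pick an anchor $i_j\in B_j$. By (A.13), there is an integer $o_j$ with $|o_j|\le4m$ such that $\theta_j=v_{i_j}+o_j$ is within $1/2$ of the mean of $v$ on $B_j$. The anchors, offsets and sizes can be chosen in at most $\binom nJ(9m^2)^J\le(Cm^5)^J$ ways.

Fix one choice. Put
$$Y_i=\max_jf_i(s_j,\theta_j)/(4m)\in[0,1],\qquad\Sigma=\sum_js_j^2/(4m)\ge mJ/4.$$
We have $\sum_{i\in B_j}f_i(s_j,\theta_j)\ge s_j^2-T(B_j)-s_j/4$. Hence, for large $n$, the sum of the $Y_i$ over non-anchors is at least $t=(1-2c_0/3)\Sigma$.

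Conditionally on the covariates of the anchors, these $Y_i$ are independent. By (A.12), their total mean is at most $q\Sigma$. The Chernoff bound $\exp\{-t\log(t/(q\Sigma))+t-q\Sigma\}$ is at most $e^{-c\Lambda mJ}$. Since $\log m=o(m)$, summing over the choices gives (A.14).

*Step 5: uniformity in the slope.* Let $\ell=\log\{2+\min(\xi,\xi_m)\}$. We show that there are constants $\zeta_1$ and $L_2$ for which the following holds with probability tending to one. For all $m$, $\bar\rho$ and $\delta$ as in Step 3, any $J$ disjoint $\zeta_1$-deficient sets satisfy
$$mJ\le2(L_2\bar p\ell+n/m^2). \tag{A.15}$$

Suppose that a family with union $A$ violates (A.15), and work on $\mathcal E$. By (A.13), $\sum_{\mathcal F}H(B)\le Cm|A|+8\bar\rho^2\|X_A\|^2$. The Cauchy–Schwarz inequality and (A.4) then give
$$\|X_A\|^2\le C\{|A|+p+\tau(\mathcal F)\}\le C|A|+C\xi|A|^{1/2}\|X_A\|.$$
Hence $\|X_A\|\le C(1+\xi)|A|^{1/2}$.

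Take a net of the shell with mesh $\zeta_1\sqrt m/(1+\xi)$, and let $\delta'$ be the net point nearest to $\delta$. Then $\|X_A(\delta-\delta')\|^2\le C\zeta_1^2m^2J$. So at least half of the sets have $\|X_B(\delta-\delta')\|\le C\zeta_1m$. For these sets, (A.13) shows that replacing $\delta$ by $\delta'$ raises $T(B)$ by at most $C\zeta_1m^2$. The constant $C$ does not depend on $\zeta_1$ or $L_2$. We fix $\zeta_1$ so small that these sets are $(c_0/2)$-deficient at $\delta'$.

The net has at most $\exp\{Cp\log(2+\xi)\}\le\exp(Cp\Lambda\ell)$ points. Apply (A.14) at each of them, with $\lceil(L_2\bar p\ell+n/m^2)/m\rceil$ sets. For large $L_2$, the total probability is at most $n^{-3\Lambda}$. The sum of these bounds over dyadic $m$ and $\bar\rho$ tends to zero, which proves (A.15).

*Step 6: summation.* Take any $\delta$ and any partition, and let $m^*$ be its largest block size. Put
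$$G(B)=|B|\min(|B|,\rho^2)+\sum_{i\in B}\min\{n(i),\rho^2\}.$$
Always $T(B)\ge\sum_Bn(i)-|B|^2$. Hence $T(B)\ge cG(B)$ if $|B|<n_{\min}/2$ or if $T(B)>\zeta_1|B|^2$. The blocks of size at least $\max(L\rho^2,n_{\min}/2)$ are covered by (A.11), and they exist only if $\rho^2\le m^*$.

Every other block is $\zeta_1$-deficient at a dyadic scale $m\le\min(m^*,L\rho^2)$, and has $T(B)-cG(B)\ge-Cm^2$. By (A.15), the total loss at scale $m$ is at most $C(\bar pm\ell+n/m)$. The two bounds on $\ell$ give
$$\sum_{m\le L\rho^2}m\log(2+\rho/\sqrt m)\le C\rho^2,\qquad\sum_{m\le m^*}m\log(2+\xi_m)\le C(M+m^*),$$
where both sums are dyadic. Therefore
$$\sum_BT(B)\ge c\sum_BG(B)-C\bar p\min(\rho^2,M+m^*)-Cn.$$
Since $n_k\le M$ for all $k$,
$$\sum_BG(B)\ge m^*\min(m^*,\rho^2)+M\min(M,\rho^2)\ge\tfrac12M\min(\rho^2,M+m^*).$$
As $\bar p=o(M)$, the term containing $\bar p$ is absorbed. Finally, $\sum_BG(B)\ge n\min(n_{\min},\rho^2)$. ∎

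### A.5 Proof of Theorem 2(i)

*Step 1: Lemma 2 applies to the oracle fit.* The vector $\alpha^0$ is $\eta$-separated, so all $t_k$ are positive. Let $\pi_k=\exp[-t_k^2/\{2(1+\eta)^2\sigma^2\}]$. Since $\sum_kn_k\pi_k\le1$, we have $\pi_k\le1/n_k$. Thus $\sum_kn_k\pi_k^s\le n_{\min}^{1-s}\to0$ for each fixed $s>1$. As $t_k^2\le2n_k$, it follows that $\sigma^2=o(n_{\min})$ and that $\sum_k\exp(-cn_k^2/\sigma^2)\to0$ for each $c>0$.

Condition on a design satisfying (A.6), and fix $\zeta>0$. With $s=(1+\eta)^2/(1+\eta/2)^2$, condition (C3) gives
$$\Pr\Big\{\max_{i\in\mathcal G_k}|r_i|>\frac{t_k}{1+\eta/2}\Big\}\le2n_k\pi_k^s,$$
$$\Pr\{|\hat\alpha_k^{or}-\alpha_k^0|>\zeta\sqrt{n_k}\}\le2e^{-\zeta^2n_k^2/(4\sigma^2)},$$
$$\Pr\{\|r_{\mathcal G_k}\|>\zeta n_k\}\le2\cdot5^{n_k}e^{-\zeta^2n_k^2/(8\sigma^2)}.$$
The last bound uses a $1/2$-net of the unit sphere. All three bounds sum to $o(1)$ over $k$.

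Outside these events, replacing $\alpha^0$ by $\hat\alpha^{or}$ changes each $d_{kl}$ by a factor $1+O(\zeta)$. The same is true of each $t_k$, because $d_{kl}^2+R_k^2-R_l^2\ge\eta d_{kl}^2/2$. For small $\zeta$, Lemma 2 therefore applies to $a=\hat\alpha^{or}$, with $\eta/4$ in place of $\eta$. The oracle gaps also exceed $h$.

Now let $(\mu,\beta)$ be any point with $Q_n(\mu,\beta)\le Q_n(\hat\mu^{or},\hat\beta^{or})$. All estimates below are uniform over such points. By (A.1), (A.2) and Lemma 2,
$$\|u-z\|^2+\eta_1V(u)\le(1-\eta_1)\|u\|^2.$$
Consequently,
$$\|u\|\le C\|z\|,\qquad V(u)\le C\|z\|^2,\qquad u^Tz\ge\|z\|^2/2. \tag{A.16}$$
It suffices to show that $z=0$. This is automatic when $p=0$.

*Step 2: a rough bound on $z$.* By (A.3), the level sets $B$ of some rounding $\mu^\omega$ satisfy $\sum_B|B|^2\ge\sum_{i,j}w(\mu_i-\mu_j)$. Let $\vartheta=(1+\eta/2)/(1+\eta)$. Then
$$\|y-\mu-X\beta\|^2\ge\vartheta\|\mu^0+X(\beta^0-\beta)-\mu^\omega\|^2-C(\|\epsilon\|^2+nh^2).$$
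The oracle value of $2Q_n$ is at most $\|\epsilon\|^2+n^2-M^2$. Define $\Phi$ from $a=\sqrt\vartheta\,\alpha^0$, which is $(\eta/2)$-separated. We obtain
$$\Phi\{\sqrt\vartheta(\beta^0-\beta)\}\le C(\|\epsilon\|^2+nh^2)=o_P(nn_{\min}).$$
Also $n\|\hat\beta^{or}-\beta^0\|^2\le2\|\epsilon\|^2$ by (A.6). Lemma 3 and (A.5) now give $\|z\|^2=o_P(n^2)$ under (C1)(a), and $\|z\|^2=o_P(nn_{\min})$ under (C1)(b).

*Step 3: $z$ vanishes.* By Markov's inequality, each group has a member $j_k$ with
$$n_ku_{j_k}^2\le3\|u_{\mathcal G_k}\|^2,\qquad\sum_{i\in\mathcal G_k}\min(|u_i-u_{j_k}|/h,1)\le3V_k/n_k.$$
Write $u=\bar u+e$, where $\bar u$ equals $u_{j_k}$ on $\mathcal G_k$. Let $A=\{i:|e_i|>h\}$. By (A.16) and Step 2,
$$|A|\le\sum_k\min(n_k,3V_k/n_k)\le\min(\sqrt{3KV},\,3V/n_{\min})=o_P(n).$$
Moreover, $\|\bar u\|+\|e\|\le C\|z\|$ and $\|e_{A^c}\|^2\le3h^2V/n_{\min}=o(1)\|z\|^2$. By (A.5),
$$u^Tz\le\|\bar u\|\|P_Zz\|+\|e\|\|z_A\|+\|e_{A^c}\|\|z\|=o_P(1)\|z\|^2.$$
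With probability tending to one, this and (A.16) force $z=0$, and hence $u=0$. ∎

### A.6 Proofs of Theorem 2(ii) and Proposition 1

**Lemma 4.** *If $n_{\min}>2h^2$ and a global minimizer recovers the subgroups, then its distinct intercepts are at least $h$ apart. If $(Z,X)$ has full rank, this minimizer is the oracle estimator.*

*Proof.* Suppose not. Take the leftmost adjacent pair of intercepts at distance $d<h$, belonging to groups $k$ (left) and $l$ (right). Shift group $k$ by $d$ with probability $2h/(d+2h)$, and by $-2h$ otherwise. The shift has mean zero and variance $2hd$, so the expected loss rises by $n_khd$.

The penalties between group $k$ and groups to its left were already maximal. Those with groups to its right do not rise in expectation, by concavity. Each pair from groups $k$ and $l$ had penalty at least $d/h$, and now has expected penalty $d/(d+2h)$. The saving is at least $n_kn_ld/(2h)>n_khd$, a contradiction.

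The penalty of the minimizer is therefore the largest possible among vectors that are constant on the groups. So it minimizes the loss among those vectors, which identifies it as the oracle estimator. ∎

*Proof of Proposition 1.* By Lemma 4, a global minimizer that recovers the subgroups has $2Q_n\ge n^2-M^2$. Almost surely, the vectors $(1,x_i^T)$, $i\le p+1$, are linearly independent. Choose $\beta$ so that the first $p+1$ entries of $\mu=y-X\beta$ coincide. This point has $2Q_n\le n^2-(p+1)^2<n^2-M^2$. ∎

*Proof of Theorem 2(ii).* Condition on a design satisfying (A.6). Suppose that a global minimizer recovers the subgroups. By Lemma 4, it is the oracle estimator, and its gaps $\hat d_{kl}$ are at least $h$. None of the three changes in Section 2 can lower $Q_n$. So, for $l\ne k$ and $i\in\mathcal G_k$,
$$\hat d_{kl}^2\ge R_k^2+R_l^2,\qquad|r_i|\le R_k,\qquad\mathrm{sgn}(\hat\alpha_l^{or}-\hat\alpha_k^{or})\,r_i\le\varphi_{kl}(\hat d_{kl}), \tag{A.17}$$
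where $\varphi_{kl}(d)=(d^2+R_k^2-R_l^2)/(2d)$. We show that (A.17) has vanishing probability. By passing to subsequences, it is enough to treat two cases.

*Case 1: $\Delta_n\le1-\eta$ and $\Gamma_n((1-\eta)\sigma)<1$.* As before, $\sigma^2=o(n_{\min})$. For the pair attaining $\Delta_n$, (A.6) gives $\hat d_{kl}-d_{kl}=o_P(1)$. The first inequality in (A.17) therefore fails with probability tending to one.

*Case 2: $\Gamma_n((1-\eta)\sigma)\ge1$.* If $t_k=R_k$, put $\chi_k=1$ and $e_k=0$. Otherwise, let $l$ attain $t_k$ in (4). Put $\chi_k=\mathrm{sgn}(\alpha_l^0-\alpha_k^0)$, and let $e_k$ be the error of the oracle estimate of $\alpha_l^0-\alpha_k^0$. Then (A.17) implies
$$\chi_kr_i\le(t_k)_++2|e_k|\qquad(i\in\mathcal G_k). \tag{A.18}$$
Indeed, if $|e_k|<\hat d_{kl}/2$, the estimated sign is correct and $|\varphi_{kl}(\hat d_{kl})-\varphi_{kl}(d_{kl})|\le2|e_k|$. Otherwise $|r_i|\le R_k\le\hat d_{kl}\le2|e_k|$.

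Choose $\tau_k\ge(t_k)_+/(1-\eta)$ so that $\pi_k=e^{-\tau_k^2/(2\sigma^2)}$ satisfies $\sum_kn_k\pi_k=1$. Then $\pi_k\le1/n_{\min}$. For large $n$, the Gaussian tail bound gives
$$\Pr\{\chi_k\epsilon_i>(1-\eta/2)\tau_k\}\ge\pi_k^{1-\eta/2}.$$
These events are independent, and their probabilities sum to at least $n_{\min}^{\eta/2}$. So one of them occurs with probability tending to one.

By (A.6), all $(P\epsilon)_i$ and $e_k$ are normal with variance $o(\sigma^2)$, uniformly. Hence
$$\Pr\{|(P\epsilon)_i|+2|e_k|>\eta\tau_k/2\}\le4\pi_k^2.$$
These probabilities sum to at most $4/n_{\min}$. Thus, with probability tending to one, some subject has $\chi_kr_i>(1-\eta)\tau_k+2|e_k|$, which contradicts (A.18). ∎

### A.7 Proof of Corollary 1 and a guarantee for the algorithm

*Proof of Corollary 1.* (a) The stated $\kappa$ gives $R_k^2=\{3+o(1)\}\sigma^2\log n$. Thus $\Delta_n\ge4/3-o(1)$ and
$$t_k\ge[\min\{\sqrt3,(1+\eta)\sqrt2\}-o(1)]\,\sigma\sqrt{\log n}.$$
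Theorem 2(i) applies with a smaller $\eta$. For the converse, either $\Delta_n\le1/2$, or $|R_k^2-R_l^2|=o(b_n^2)$. In the latter case $t_k\le\{1+o(1)\}b_n/2$ for all $k$, so $\Gamma_n((1-\eta/2)\sigma)\ge1$. Theorem 2(ii) applies in both cases.

(b) Choose $R_1=(1+\eta/2)\sigma\sqrt{2\log n_1}$. Since $(\log t)/t$ decreases for $t\ge3$, we have $R_2\ge(1+\eta/2)\sigma\sqrt{2\log n_2}$. The gap exceeds $R_1+R_2$ by a fixed factor. So $t_k=R_k$, and Theorem 2(i) applies.

For the converse, put $t=(1-\eta)\sigma\sqrt{2\log n_1}$. If $t_1>t$, then $R_1>t$ and
$$(b_n-t)^2>t^2+R_2^2-R_1^2\ge t^2n_2/n_1.$$
This gives $b_n>(1-\eta)b_n^*$, contrary to the hypothesis. Hence $t_1\le t$, so $\Gamma_n((1-\eta)\sigma)\ge1$ and Theorem 2(ii) applies. ∎

**Corollary 2.** *Assume the conditions of Theorem 2(i), and let $\varsigma_n^2$ be $\sigma^2$ plus the empirical variance of the $\mu_i^0$. If $p(p+\log n)\varsigma_n^2=o(n\min_kt_k^2)$, then the algorithm of Section 3 returns the global minimizer of $Q_n$ with probability tending to one.*

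*Proof.* Let $q$ be $\mu^0+\epsilon$ with its sample mean removed. By independence, $E\|X^Tq\|^2=pE\|q\|^2\le Cpn\varsigma_n^2$. So $\|\tilde\beta-\beta^0\|^2=O_P(p\varsigma_n^2/n)$ by (A.5). Also $\max_i\|x_i\|^2=O_P(p+\log n)$ by (A.4). Hence $\|\tilde y-\mu^0-\epsilon\|_\infty=o_P(\min_kt_k)$.

By Step 1 of Section A.5 with $p=0$, the group means and within-group residuals of $\tilde y$ satisfy the hypotheses of Lemma 2, with a smaller $\eta$ and with probability tending to one. Apply that lemma to the penalty $1(t>0)$. It shows that $\mathcal G$ uniquely minimizes $\sum_B\{\mathrm{SS}(\tilde y,B)-|B|^2\}$ over all partitions. Since $t_k+t_l\le d_{kl}$, the groups are consecutive blocks of the sorted values. The algorithm therefore returns the oracle estimator, which is the global minimizer by Theorem 2(i). ∎
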